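# Radius of Convergence of Ground-State Perturbation Theory for Randomly Interacting Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n$ fermions with level spacing $\Delta$ and random two-body matrix elements of width $U$, ground-state perturbation theory has been argued to fail at $U\sim\Delta/n$. We prove that at fixed filling its radius of convergence is $\Delta n^{-1/2+o(1)}$. For interactions smaller than this by any power of $n$, all excitation energies keep their noninteracting values to leading order. The scale $\Delta/n$ marks an orthogonality catastrophe: at $U=u\Delta/n$ the participation ratio tends to $\exp(2\kappa u^2)$, with $\kappa$ given explicitly.

PACS numbers: 73.23.-b, 71.10.-w, 05.30.Fk

Chaotic one-particle dynamics turns the matrix elements of an ordinary two-body force into random numbers. Within a Thouless energy of the Fermi level, a quantum dot can therefore be modelled by $m$ one-particle states coupled by independent interaction matrix elements of width $U$ [1]. One would like to know how large $U$ can be before the ground state is out of reach of perturbation theory around the Fermi sea.

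Models of this kind go back to nuclear physics [2]. Extrapolation from high excitation energies suggested a border $U\sim\Delta$ [3]. Jacquod [4] argued instead for a radius of convergence $\Delta/n$. He relied on second-order estimates and on diagonalizations for $n\le8$, which showed a growing participation ratio (PR) and level repulsion on that scale. The model has since returned as the Sachdev-Ye-Kitaev (SYK) model with a one-body term. Its saddle-point equations [5] compare $Um^{3/2}$ with the bandwidth $m\Delta$. This points to a crossover at $\Delta/\sqrt m$, but the equations do not resolve individual levels. Rigorous stability theorems for free fermions [6] need the absolute sum of the couplings at one orbital, here of order $Um^3$, to be small compared with the gap. Recent rigorous work that exploits the random signs concerns the pure SYK model [7,8]. We know of no proof of convergence even at $U\sim\Delta/n$.

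In this letter we determine the exponent of the radius of convergence at fixed filling: it is $1/2$, not $1$. We also show that the PR does change at $\Delta/n$, and compute its limit there, while the spectrum does not change.

We consider $n$ spin-1/2 fermions on $m/2$ orbitals,

$$H=\sum\epsilon_\alpha c^\dagger_{\alpha s}c_{\alpha s}+UV,\qquad V=\sum v_{\alpha\beta\gamma\delta}\,c^\dagger_{\alpha s}c^\dagger_{\beta s'}c_{\delta s'}c_{\gamma s}.\tag{1}$$

Here $v_{\alpha\beta\gamma\delta}=(g_{\alpha\beta\gamma\delta}+g_{\gamma\delta\alpha\beta})/\sqrt2$, with independent standard Gaussians $g$. We set $\Delta=1$ and measure energies from the highest orbital occupied at $U=0$. We assume that, for a constant $D$,

$$|\epsilon_\alpha|\le Dm,\qquad \#\{\alpha:|\epsilon_\alpha|\le k\}\le Dk\quad(k\ge\log m).\tag{2}$$

Equidistant levels satisfy (2). So do independent uniform levels, with probability tending to one.

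For $i=(\alpha,s)$, put $a_i=c_i$ if $\epsilon_\alpha>0$ and $a_i=c_i^\dagger$ otherwise. After dropping a constant, the one-body part is $H_0=\sum|\epsilon_i|a_i^\dagger a_i$. In the block of lowest spin ($\sigma=\sigma_z=0$ or $1/2$), let $0=e_0\le e_1\le\dots$ be the levels of $H_0$ and $E_0\le E_1\le\dots$ those of $H$.

Fix $\eta>0$ and put $\lambda=U\sqrt m$. Constants $C$ depend only on $\eta$ and $D$. We write $A\lesssim B$ for $A\le C(\log m)^CB$.

**Theorem 1.** *For large $m$, the following holds with probability at least $1-1/m$. There are a polynomial $\mathcal E(\lambda)$ and an entire family of invertible operators $G(\lambda)$, with $G(0)=1$, which conserve particle number and spin and are orthogonal for real $\lambda$. On the $n$-particle space, for all complex $|\lambda|\le m^{-\eta}$,*

$$GHG^{-1}=\mathcal E+H_0+W,\qquad \big\|(H_0+1)^{-1/2}W(H_0+1)^{-1/2}\big\|\le\theta:=|\lambda|(\log m)^C.\tag{3}$$

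**Theorem 2.** *Let $n\to\infty$ with $n\le m/2$ and $e_1\ge m^{-\eta/2}$. With probability tending to one, the radius of convergence $R$ of the series in $U$ for $E_0$ obeys*

$$m^{-1/2-\eta}\le R\le C\sqrt{\log(\mathrm em/n)/n}.\tag{4}$$

*For equidistant or independent uniform levels and $m\le n^{1+o(1)}$, this gives $R=n^{-1/2+o(1)}$.*

We begin with second order, which gives the upper bound in (4). Let $\Omega$ be the unperturbed ground state. The coefficient of $U^2$ in $E_0$ is

$$E^{(2)}=-\sum_{J\ne\Omega}|\langle J|V|\Omega\rangle|^2/e_J ,$$

where $J$ runs over Slater determinants and all contributing denominators are at most $4Dm$. Keep those $J$ in which an up spin moves from $\gamma$ to $\alpha$ and a down spin from $\delta$ to $\beta$, with $\gamma<\delta$ doubly occupied and $\alpha<\beta$ empty. There are at least $n^2m^2/C$ of them. Their amplitudes $\pm(v_{\alpha\beta\gamma\delta}+v_{\beta\alpha\delta\gamma})$ are independent Gaussians of variance 2. Hence $|E^{(2)}|\ge n^2m/C$ with probability tending to one.

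For fixed symmetric matrices $A_I$ of dimension $\mathcal D$, one has [9]

$$\Pr\Big(\big\|\textstyle\sum g_IA_I\big\|\ge t\Big)\le2\mathcal D\exp\Big(-t^2\big/2\big\|\textstyle\sum A_I^2\big\|\Big).\tag{5}$$

For $V$, we have $A_I=(X_I+X_I^\dagger)/\sqrt2$ with $X_I=\sum_{ss'}c^\dagger_{\alpha s}c^\dagger_{\beta s'}c_{\delta s'}c_{\gamma s}$. On $n$ particles, $\sum A_I^2\le\sum(X_I^\dagger X_I+X_IX_I^\dagger)\le2n^2m^2$ and $\mathcal D\le(\mathrm em/n)^n$. Thus $\|V\|\le3nm\sqrt{n\log(\mathrm em/n)}$ with probability tending to one. Also $\|H_0\|\le2Dnm$.

Wherever the series converges, its sum is an eigenvalue of $H_0+UV$, by analytic continuation of the characteristic equation. Cauchy's estimate therefore gives $|E^{(2)}|\le\|H_0\|/R^2+\|V\|/R$. This is the upper bound in (4).

The lower bound follows from Theorem 1. Put $e=\min(e_1,1)$. On the circle $|z|=e/2$ we have $\|(H_0+1)(H_0-z)^{-1}\|\le4/e$. Since $\theta/e\to0$, the Neumann series for $(H_0+W-z)^{-1}$ converges there for all $|\lambda|\le m^{-\eta}$. The enclosed spectral projector is therefore analytic, has rank one, and differs from $|\Omega\rangle\langle\Omega|$ by $O(\theta/e)$. Its eigenvalue is analytic too, which proves Theorem 2.

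To prove Theorem 1 we remove the interaction scale by scale, as in similarity renormalization [10]. At each scale we subtract the shift of the chemical potential, as is customary for Fermi systems [11]. We first fix the bookkeeping.

Write $\psi_a$ for the $2m$ *letters* $c_i,c_i^\dagger$, with $\psi_{\bar a}=\psi_a^\dagger$ and $[H_0,\psi_a]=\omega_a\psi_a$. Let $\mathcal M_k=\{a:|\omega_a|\le k\}$, so that $|\mathcal M_k|\le4Dk$ for $k\ge\log m$. A *term at scale $k$* is an operator

$$T=\sum T_{a_1\dots a_p}\psi_{a_1}\cdots\psi_{a_p}$$

with $p$ even and all labels in $\mathcal M_k$. No ordering of the letters is imposed. Its *transfer* is the largest value of $|\omega|$, where $\omega=\sum_j\omega_{a_j}$, on the support of the tensor.

The tensor is given by a connected diagram with $p$ external legs and a bounded number of vertices.

- A vertex is either *bare*, meaning the tensor of $V/\sqrt m$, or a two-leg *insertion*, defined in step (iv) below.
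- A line joins a label $a$ to $\bar a$. The lines are divided into a spanning tree and the remaining *loops*.
- Each loop $\ell$ and each insertion $I$ has a scale $k_\ell,k_I\ge k$. Its labels are confined to $\mathcal M_{k_\ell}$ or $\mathcal M_{k_I}$.
- The product of the vertices is multiplied by a nonrandom function $w$ of all labels, with $|w|\le w_0$, and summed over internal labels.

Define the size

$$\operatorname{sz}(T)=w_0\prod_\ell k_\ell\prod_Ik_I ,$$

and call $T$ *regular* if $\operatorname{sz}(T)\lesssim k^{2-p/2}$.

Two operations occur. First, $[S,\cdot]$ is a derivation, and $[S,\psi_b]$ is obtained by deleting a letter $\psi_{\bar b}$ from $S$ in each possible position, with signs. So $[S,T]$ is a bounded sum of terms in which one new tree line joins the two diagrams. Sizes multiply and transfers add. Second, Wick ordering of some modes of $\mathcal M_k$, relative to the vacuum of their $a_i$, gives a bounded sum of terms. Each contraction replaces two legs by a loop of scale $k$ and does not increase the transfer. Regularity is thus preserved by Wick ordering, and by commutation with any $S$ that has $p$ legs and size $\lesssim k^{1-p/2}$.

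Take $K=\lceil2/\eta\rceil$ and $L=3K+3$. We perform one stage at each scale $k=4DL^{2-j}m$, $j=0,1,\dots$, as long as $k\ge L^2\log m$. On entering stage $k$, the transformed Hamiltonian is

$$H_0+\sum_{r=1}^K\lambda^rT_r$$

plus scalars and operators already set aside. Each $T_r$ is real symmetric. It is a sum of $\lesssim1$ regular terms at scale $k$, with at most $2r+2$ legs and transfer at most $k/L^2$. Initially this holds with $T_1=V/\sqrt m$. A stage has four steps.

(i) Wick-order the shell $\mathcal M_k\setminus\mathcal M_{k/L}$. Call a resulting term *outer* if it contains a shell letter and *inner* otherwise.

(ii) Let $\chi(\omega)$ be even, equal to 1 for $|\omega|\le k/2L^3$, zero for $|\omega|\ge k/L^3$, and linear in between. For $r=1,\dots,K$ in turn, form the *generator* $S$ by multiplying the inner terms of order $r$ by $(1-\chi(\omega))/\omega$. Then conjugate the Hamiltonian by $\mathrm e^{\lambda^rS}$.

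The inner part is, up to a scalar, the shell-vacuum expectation of a symmetric operator. Hence $S$ is antisymmetric. Its terms have size $\lesssim k^{1-p/2}$ and labels in $\mathcal M_{k/L}$. The commutator $[S,H_0]$ cancels the fraction $1-\chi$ of the inner terms of order $r$, so their transfer becomes at most $k/L^3$.

Expand the conjugation through order $\lambda^K$. The new terms are regular and of order higher than $r$. Any term of order $r'$ has at most $2r'+2$ legs and transfer at most $r'k/L^2$. Set aside the Taylor remainders, which have the form

$$\lambda^{r'}\int_0^1\varphi(t)\,\mathrm e^{t\lambda^rS}P\,\mathrm e^{-t\lambda^rS}\,dt,\tag{6}$$

with $P$ regular, $K<r'\le2K$ and $0\le\varphi\le1$.

(iii) In the outer terms, Wick-order $\mathcal M_{k/L}\setminus\mathcal M_{k/L^2}$ as well. Each word retains a letter with $|\omega_a|>k/L$. Its total transfer is at most $Kk/L^2$, and its letters in $\mathcal M_{k/L^2}$ contribute at most $(2K+2)k/L^2$. Since $L>3K+2$, it must contain both a creator and an annihilator outside $\mathcal M_{k/L^2}$. Each outer term is therefore of the form

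$$\sum_{|\epsilon_i|,|\epsilon_j|>k/L^2}a_i^\dagger M_{ij}a_j .\tag{7}$$

Set these terms aside. All later generators commute with the displayed $a_i^\dagger$ and $a_j$.

(iv) Consider an inner two-leg term that is not a lone insertion, that is, whose diagram is not a single insertion. Every step conserves number and spin, so up to a scalar the term is $\sum F_{\alpha\beta}c^\dagger_{\alpha s}c_{\beta s}$. The ensemble and the construction are invariant under a change of sign of any orbital. Hence $\mathbb EF_{\alpha\beta}=f_\alpha\delta_{\alpha\beta}$.

Let $\bar f_{k'}$ be the average of $f_\alpha$ over $\mathcal M_{k'}$, and let $\hat N_{k'}$ count the particles in $\mathcal M_{k'}$. Split the term into three parts:

- the *fluctuating insertion* $F-\mathbb EF$;
- the diagonal *mean insertion* $f_\alpha-\bar f_{k/L}$;
- the operator $\bar f_{k/L}\hat N_{k/L}$.

An older lone mean insertion $f_\alpha-\bar f_k$ is replaced by $f_\alpha-\bar f_{k/L}$, which releases $(\bar f_{k/L}-\bar f_k)\hat N_{k/L}$. Set aside all multiples of $\hat N_{k/L}$. They commute with later generators. Give every lone insertion the scale $k/L$.

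The remaining terms satisfy the entry conditions at scale $k/L$. For $p\ge4$ this is because $k^{2-p/2}$ does not decrease when $k$ is lowered. For $p=2$ it is because only lone insertions remain.

The history of a term of order at most $2K$, including that of its insertions, contains a bounded number of commutators, contractions and splittings. Its other steps are restriction of labels, multiplication by $\chi$, and rescaling of a lone insertion. These do not increase $\operatorname{sz}(T)/k^{2-p/2}$. As there are $O(\log m)$ stages, the number of terms is $\lesssim1$, and the constants in $\lesssim$ do not accumulate from stage to stage.

We define $G$ as the product of all the exponentials and collect the scalars in $\mathcal E$. It remains to show that size controls norm.

Expand polynomials of $g$ in products of Hermite polynomials. Write $F\prec F^+$ if each coefficient of $F$ is bounded in modulus by the corresponding coefficient of $F^+$. Products of Hermite polynomials have nonnegative Hermite coefficients, so $\prec$ is preserved by sums and products. It also implies $|\mathbb EF|\le\mathbb EF^+$ and $F-\mathbb EF\prec F^+-\mathbb EF^+$.

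The *majorant* $T^+$ of a term is its diagram with the following replacements:

- $w$ becomes $w_0$;
- each fluctuating insertion becomes $F^+-\mathbb EF^+$;
- each mean insertion becomes $bk_I$ times the identity, for a suitable $b\lesssim1$.

Part (c) of the next lemma justifies the last replacement, so that $T\prec T^+$. Let $\|T\|_\vee$ be the maximum of the tensor on real unit vectors. Let $\|\cdot\|_q$ be the $L^q$ norm over $g$, and put $Q_k=\min(k^2,m)$.

**Lemma 1.** *For $2\le q\lesssim Q_k$:*

*(a) A term at scale $k$ obeys $\big\|\,\|T^+\|_\vee\big\|_q\lesssim\operatorname{sz}(T)$.*

*(b) A regular two-leg term at scale $k$ obeys $\big\|\sup_{|h|=1}\|\partial_hF^+\|\,\big\|_q\lesssim1$, where $\partial_h$ is the derivative in $g$ along $h$.*

*(c) In step (iv), $|f_\alpha-f_\beta|\lesssim|\epsilon_\alpha-\epsilon_\beta|$ for all inner orbitals.*

*Proof.* We use induction along the construction. The range of $q$ may include any fixed power of $\log m$, so Hölder's inequality can be applied a bounded number of times.

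(a) A loop is a sum of $|\mathcal M_{k_\ell}|$ pairs of unit vectors. Contracting the tree from its leaves gives

$$\|T^+\|_\vee\le w_0\prod_\ell|\mathcal M_{k_\ell}|\prod_{\rm vertices}\|\text{majorant of the vertex}\|_\vee .\tag{8}$$

A net of $C^m$ unit vectors shows that a bare vertex has $L^q$ norm at most $C\sqrt{(m+q)/m}\lesssim1$. A mean insertion has norm $bk_I$.

For a fluctuating insertion we use the Gaussian inequality $\|Y-\mathbb EY\|_q\le C\sqrt q\,\big\||\nabla Y|\big\|_q$, valid for $q\ge2$ [12]. Together with (b) for the earlier term $F$, it gives

$$\big\|(F^+-\mathbb EF^+)(x,y)\big\|_q\lesssim\sqrt q\qquad(|x|=|y|=1).\tag{9}$$

Apply (9) with $q+k_I$ in place of $q$, on a net of $C^{k_I}$ vectors. The operator norm on $\mathcal M_{k_I}$ then has $L^q$ norm $\lesssim\sqrt{q+k_I}\lesssim k_I$ for $q\lesssim Q_{k_I}$. Hölder's inequality in (8) proves (a).

(b) If the derivative hits a fluctuating insertion, induction replaces its factor $k_I$ by $1$. This gains a factor $1/k$.

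Suppose it hits a bare vertex. Some cycle passes through that vertex. Otherwise each of its four legs would be external or a bridge, and each bridge would lead to an external leg because all valences are even. That would require four external legs. Hence some loop $\ell$, together with tree lines, forms a cycle through the vertex.

Fix the labels of the other loops and contract the branches hanging from this cycle into vectors. What remains is a trace $\operatorname{Tr}(h'M)$. Here $h'$ comes from the differentiated vertex, whose Hilbert-Schmidt norm is at most $C/\sqrt m$, and $M$ has rank at most $|\mathcal M_{k_\ell}|$. Use

$$|\operatorname{Tr}(h'M)|\le\|h'\|_{\rm HS}\,|\mathcal M_{k_\ell}|^{1/2}\,\|M\| .$$

Relative to the estimate in (a), this gains $C(mk_\ell)^{-1/2}\le C/k$. Since $\operatorname{sz}(F)\lesssim k$, (b) follows.

(c) Interchange $\epsilon_\alpha$ and $\epsilon_\beta$, and repeat the construction up to the present step. Denote the results by primes and put $\varrho=|\epsilon_\alpha-\epsilon_\beta|$. The shells, diagrams and majorants are unchanged. Permutation invariance of the ensemble gives $f'_\alpha=f_\beta$.

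We claim that each term met at a scale $k'\ge k$ obeys $T-T'\prec(b'\varrho/k')T^+$ with $b'\lesssim1$. The energies enter its weight only through $\lesssim1$ factors $\chi$ or $(1-\chi)/\omega$, from scales at least $k'$. Each factor changes by at most $C\varrho/k'$ times its bound. A fluctuating insertion inherits the claim from the term that produced it.

For a mean insertion produced at scale $k''$, the claim and (a) bound the change of its entries by $\lesssim(\varrho/k'')k''=\varrho$. This is $\lesssim\varrho/k_I$ times its majorant. The product rule now proves the claim. Applied to $F$, it gives $|f_\alpha-f'_\alpha|\lesssim\varrho$. ∎

We pass from tensors to operators by comparison with commuting variables. This comparison, and the use of a classical flow to control nested commutators, are due to Cai, Zhan and Zlokapa in the pure SYK model [8]. We need a version for majorants and many scales.

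**Lemma 2.** *Let $P=\sum_wC_w\otimes\psi_w$ be a finite sum over words, where the $C_w\prec C_w^+$ are rectangular matrices of dimensions at most $2m$. Let $P^+(x)=\sum_w C_w^+x_w$, with each letter $\psi_a$ replaced by a number $x_a$. For every integer $j\ge1$,*

$$\mathbb E\|P\|^{2j}\le2^{m+1}m\;\mathbb E\max_{x_a=x_{\bar a}=\pm1}\|P^+(x)\|^{2j}.$$

*Proof.* Bound $\|P\|^{2j}$ by $\operatorname{Tr}(P^\dagger P)^j$ and expand. The normalized Fock-space trace of a word has modulus at most 1, and vanishes unless each mode occurs an even number of times. It is therefore bounded by the average of $x_w$ over independent signs, one per mode. The expectation of each product of coefficients is bounded by that of the majorants. Resumming gives $2^m$ times the average of $\operatorname{Tr}(P^{+T}P^+)^j$. ∎

**Lemma 3.** *Let $P$ be a term at scale $k$, with $d\le2$ of its $p$ legs read as matrix indices instead of letters. Let $G'$ be a possibly empty product of the exponentials of step (ii), taken in order from stages of scale at most $k$. With probability at least $1-m^{-5}$, for all $|\lambda|\le m^{-\eta}$,*

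$$\|G'PG'^{-1}\|\lesssim\Sigma:=\operatorname{sz}(P)\,k^{(p-d)/2}.$$

*The same holds if the first conjugation is averaged as in (6).*

*Proof.* Write $G'PG'^{-1}=\sum_l\lambda^lP_l$. It suffices to prove

$$\|P_l\|\le\Sigma\,(\log m)^{C(l+1)}\quad\text{for all }l.\tag{10}$$

We will need moments of order $m$. Lemma 1 does not supply these for fluctuating insertions with $k_I\le\sqrt m$. We therefore treat the entries of those insertions as free complex variables $z$. Their number is at most some $N$ with $m\le N\lesssim m$.

By (9) with an even $q\approx\log m$, their true values are all bounded by some $b''\lesssim1$, outside an event of probability $m^{-6}$. Now $\|P_l\|^{2j}$ is subharmonic in each variable. Outside that event, Poisson's formula bounds it by $3^N$ times its average over the torus $|z|=2b''$.

On this torus, such an insertion is majorized by the matrix with constant entries $2b''$, whose norm is $\lesssim k_I$. With these majorants, let $\Theta$ be one plus the sum of $\|T^+\|_\vee/\operatorname{sz}(T)$ over $P$ and all terms of all generators. By (8), $\|\Theta\|_q\lesssim1$ for $q\lesssim m$.

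Replacing letters by numbers and coefficients by majorants turns $[S,\psi_a]$ into a polynomial vector field $Z_a(x)$. Hence $P_l$ is majorized by the coefficient $P_l^+(x)$ of $\lambda^l$ in

$$P^+(\Phi_1\circ\Phi_2\circ\cdots(x)).$$

Here $\Phi_1,\Phi_2,\dots$ are the time-one flows of the fields $\lambda^rZ$, in the order of the construction. The flows of lowest scale thus act first on $x$. The average in (6) has the same majorant.

A field of scale $k'$ involves only the coordinates in $\mathcal M_{k'}$. For a sign vector these have norm at most $2\sqrt{Dk'}$. While their norm stays below $4\sqrt{Dk'}$, the size bound on $S$ gives $|Z(x)|\lesssim\Theta\sqrt{k'}$, also for complex $x$.

The scales are geometric, with $K$ generators at each. So for $|\lambda|\le1/\Theta'$, where $\Theta'=\Theta(\log m)^C$, all flows of scale at most $k'$ together move $x$ by less than $2\sqrt{Dk'}$. The composition is therefore analytic in this disc, and its coordinates in $\mathcal M_k$ have norm at most $4\sqrt{Dk}$. After enlarging $C$, Cauchy's estimate gives $\|P_l^+(x)\|\le\Sigma\,\Theta'^{\,l+1}$.

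For $l\le m$, apply Lemma 2 with $j=\lceil N/(l+1)\rceil$. The required moment of $\Theta$ has order $2j(l+1)\lesssim m$. The prefactor satisfies $(3^N2^{m+1}m)^{1/2j}\le C^{l+1}$. Markov's inequality gives (10), with an additional failure probability at most $\mathrm e^{-2N}$ for each $l$.

The case $l=0$, applied to the generators, shows that $\|S\|\lesssim m$. Hence $\|G'^{\pm1}\|\le\mathrm e^m$ on a circle $|\lambda|=(\log m)^{-C}$. Cauchy's estimate on that circle gives (10) for $l>m$. ∎

We can now finish the proof of Theorem 1. The operator $W$ consists of $\lesssim1$ pieces, of four kinds.

1. In an outer term (7), later conjugations act only on $M$. Lemma 3 with $d=2$ bounds the conjugated $M$ by $\lesssim k$. The modes in (7) obey $\sum a_i^\dagger a_i\le L^2H_0/k$. Including its power of $\lambda$, the term contributes $\lesssim|\lambda|$ to (3).
2. A multiple of $\hat N_k$ has coefficient $\lesssim|\lambda|k$, by Lemma 1(a,c). On $n$ particles, $\hat N_k$ equals a constant minus $\sum_{|\epsilon_i|>k}\operatorname{sgn}(\epsilon_i)a_i^\dagger a_i$. This sum is bounded by $H_0/k$, and the constant goes into $\mathcal E$.
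3. A remainder (6), after all later conjugations, has norm $\lesssim|\lambda|^{K+1}m^2\le|\lambda|$ by Lemma 3.
4. The terms left after the last stage have scale $k_*\lesssim1$, and hence norm $\lesssim|\lambda|k_*^2\lesssim|\lambda|$.

Their sum satisfies (3). ∎

We turn to the PR of the normalized ground state $\Psi$, defined by $\xi_0^{-1}=\sum_J|\langle J|\Psi\rangle|^4$.

**Theorem 3.** *Let the levels be equidistant, $n$ even, and $(m-n)/n\to y\in(0,\infty)$. For $U=u/n$ with fixed real $u$, in probability,*

$$|\langle\Omega|\Psi\rangle|^2\to\mathrm e^{-\kappa u^2},\qquad\xi_0\to\mathrm e^{2\kappa u^2},\qquad\kappa=\int_{[0,1]^2\times[0,y]^2}\frac{d^4x}{(x_1+x_2+x_3+x_4)^2}.$$

At half filling, $\kappa=18\ln3-28\ln2\approx0.367$.

*Proof.* Take $\eta=1/4$, and note that now $\lambda=O(m^{-1/2})$. The projector estimate in the proof of Theorem 2 gives $\Psi=G^{-1}\Omega+o(1)$. The vector $G^{-1}\Omega$ is the end point of an evolution that starts at $\Omega$. Its generator $X(t)$ runs through the operators $-\lambda^rS$, for a total time $\lesssim1$. We treat it by approximate bosonization, as in Ref. [13].

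Put $\mathcal N=1+\sum a_i^\dagger a_i$ and Wick-order each $S$ completely. Its scalar part vanishes by antisymmetry. For any other piece $Y$, pull an annihilator out of $Y$ or $Y^\dagger$ and use Lemma 3 with $d=1$. Since $Y$ shifts $\mathcal N$ by a bounded amount, this gives $\|Y\mathcal N^{-1/2}\|\lesssim\sqrt m$.

More is true for $r=1$. The four-leg pieces at scale $k$ have entries $O(k^{-1}m^{-1/2})$ times $v$. By (5) they have norm $\lesssim1$ as matrices from one, two or three legs to the others. The two-leg pieces have centred Gaussian entries of standard deviation $\lesssim1/k$, and so have Hilbert-Schmidt norm $\lesssim1$. Finally, for a Wick-ordered piece with $p$ legs, $\|Y\mathcal N^{-p/2}\|$ is at most $C$ times the norm of its matrix from annihilator labels to creator labels.

Let $A(t)$ be the four-creator part of $X(t)$ when $r=1$, and zero otherwise. The preceding bounds give

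$$\|A\mathcal N^{-1/2}\|\lesssim1,\qquad\|(X-A+A^\dagger)\mathcal N^{-2}\|\lesssim m^{-1/2},\qquad\|[a_i,A]\mathcal N^{-3/2}\|\lesssim m^{-1/2}.$$

Partial contractions are products of the matrices just bounded. Hence also

$$[A(t')^\dagger,A(t)]=\langle A(t')\Omega|A(t)\Omega\rangle+B,\qquad\|B\mathcal N^{-3}\|\lesssim1/m.$$

Let $\dot\phi=(A-A^\dagger)\phi$ with $\phi(0)=\Omega$. The first bound gives $d\langle\mathcal N^j\rangle/dt\lesssim\langle\mathcal N^j\rangle^{1-1/2j}$, so every fixed moment of $\mathcal N$ stays $\lesssim1$. By the second bound and Duhamel's formula, $\phi$ ends at $\Psi+o(1)$. By the third, $\max_i\|a_i\phi\|\lesssim m^{-1/2}$. Thus $\max_{J\ne\Omega}|\langle J|\Psi\rangle|\to0$, and

$$\xi_0^{-1}=|\langle\Omega|\Psi\rangle|^4+o(1).$$

Put $\tau(t)=\int_0^tA(t'')\Omega\,dt''$. For fixed $t'$, the vector

$$\zeta(t)=\big(A(t')^\dagger-\langle A(t')\Omega|\tau(t)\rangle\big)\phi(t)$$

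vanishes at $t=0$ and obeys $\dot\zeta=(A-A^\dagger)\zeta+B\phi$. Hence $\|\zeta\|\lesssim1/m$. Taking $t'=t$ gives

$$\frac d{dt}\langle\Omega|\phi\rangle=-\frac12\frac{d\|\tau\|^2}{dt}\langle\Omega|\phi\rangle$$

up to an error $\lesssim1/m$.

By step (ii), each stage adds to $\tau$ a nonnegative fraction of $-U\langle J|V|\Omega\rangle/e_J$, for every $J$ with two particles and two holes. These fractions sum to 1 when $e_J\ge k_*$, and never to more than 1. So $\|\tau\|$ is nondecreasing, and at the final time $\langle\Omega|\phi\rangle=\mathrm e^{-\|\tau\|^2/2}+o(1)$.

For distinct indices, each $v_{\alpha\beta\gamma\delta}$ excites four orthogonal determinants. Coincident indices and energies below $k_*$ contribute $o(1)$. Therefore

$$\mathbb E\|\tau\|^2=4U^2\sum(\epsilon_\alpha+\epsilon_\beta-\epsilon_\gamma-\epsilon_\delta)^{-2}+o(1)\to\kappa u^2,$$

with $\alpha,\beta$ empty and $\gamma,\delta$ occupied. The variance is at most $CU^4\sum e_J^{-4}\to0$. ∎

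The criterion $\xi_0=2$ of Ref. [4] is thus met at $U\simeq\sqrt{\ln2/2\kappa}\;\Delta/n$. This confirms the scaling observed there at fixed filling. It occurs far inside the disc of convergence.

Next consider level repulsion. For real $\lambda$, the min-max principle applied to (3) gives

$$|E_j-E_0-e_j|\le2\theta\,(e_j+1)\quad\text{for every }j.\tag{11}$$

For even $n$ and independent uniform levels, $e_1$ is asymptotically exponential with mean 1. By (11), so is $E_1-E_0$, uniformly for $|U|\le m^{-1/2-\eta}$. In particular, no repulsion survives at $U=\Delta/n$ when $n\to\infty$ with $m\le n^{2-c}$, for any $c>0$.

The disagreement with Ref. [4] has two sources. That work compared the second-order energy with the width $nmU$ of the many-body spectrum. The Cauchy estimate involves the spectral edge instead, and our bound on it carries an extra factor $\sqrt n$. That work also attributed a change of order $U^2n^2/\Delta$ to the first spacing. Individual self-energies can be this large. Lemma 1(b,c) shows, however, that their leading part is common to neighbouring orbitals, so it drops out at fixed particle number.

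For a diffusive dot of conductance $g_T$, one has $m,n\sim g_T$ and $U\sim\Delta/g_T$ [1]. Equation (11) then bounds the shifts of low-lying excitations by $\Delta g_T^{-1/2}$ up to logarithms. This matches the size of the corrections found in low-order calculations of peak spacings [14]. Within model (1), convergence at this coupling needs neither correlations between matrix elements nor a mean-field enlargement of the gap.

In summary, at fixed filling the ground-state series converges up to $U=\Delta n^{-1/2+o(1)}$, while the overlap with the Fermi sea decays on the much smaller scale $\Delta/n$. We have not determined the logarithms or constants hidden in the $o(1)$. In the very dilute regime $m\ge n^{1+c}$, the two bounds in (4) do not match. The results are asymptotic, and make no quantitative claim about the sizes $n\le8$ studied in Ref. [4].
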